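\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[UKenglish]{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\newcommand{\Al}{\mathsf{A}}
\newcommand{\Ml}{\mathsf{M}}
\newcommand{\Nl}{\mathsf{N}}
\newcommand{\Hil}{\mathsf{H}}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\init}{\mathfrak{h}}
\newcommand{\noise}{\mathsf{k}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\Cpl}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Dy}{\mathbb{D}}
\newcommand{\Rplus}{\mathbb{R}_+}
\newcommand{\ot}{\otimes}
\newcommand{\otol}{\mathbin{\overline{\otimes}}}
\newcommand{\les}{\leqslant}
\newcommand{\ges}{\geqslant}
\newcommand{\ve}{\varepsilon}
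\newcommand{\wt}{\widetilde}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\cbnorm}[1]{\lVert #1 \rVert_{\mathrm{cb}}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title{A converse to the quantum Feynman--Kac formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which quantum Markov semigroups can be reached from a given
one by a Feynman--Kac perturbation with bounded coefficients. Nothing is
assumed about either generator, and the unperturbed semigroup need not
come from a quantum stochastic flow. On an injective von~Neumann
algebra, $Q$ fails to be such a perturbation of $P$ precisely when the
completely bounded distance between $P_{t/n}^{\ot n}$ and
$Q_{t/n}^{\ot n}$ tends to~$2$ for every $t>0$. The corresponding
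statement for fidelity holds on general von~Neumann algebras. Up to
universal constants, the least size of the coefficients is the
reciprocal of the time needed to tell the two semigroups apart. When $P$
is the expectation semigroup of a flow, the perturbations are those of
Belton, Lindsay and Skalski, supplemented by a bounded jump term.
\end{abstract}

\maketitle

\section*{Introduction}

First-order perturbations of certain noncommutative Laplacians were
represented as Brownian averages in~\cite{LiS} and~\cite{BP}. Belton,
Lindsay and Skalski (\cite{BLS}) replaced the randomised automorphism
group of those papers by an arbitrary quantum stochastic (QS) flow $j$
on a von~Neumann algebra. By solving a QS differential equation with
bounded coefficients they obtain a multiplier cocycle $Y$, and thereby a
perturbation $\mathbb{E}[Y_t^* j_t(\cdot) Y_t]$ of the expectation
semigroup of $j$. Two questions remain. What is the Feynman--Kac formula
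for a Markov semigroup that is not presented by a flow? And which
semigroups are produced? For the trivial flow on $B(\init)$, the second
question is answered by Lindblad's theorem (\cite{Lin}): one obtains the
norm-continuous Markov semigroups. For a general unperturbed semigroup
there is no structure theorem for the generator to appeal to.

Here we answer both questions. To any two Markov semigroups $P$ and $Q$
we attach the least size $\kappa \in [0,\infty]$ of a multiplier that
carries a dilation of $P$ to $Q$. On an injective algebra, such as
$B(\init)$ or a commutative algebra, our main result reads
\begin{equation}\label{intro}
\begin{aligned}
2 - 4 e^{-\kappa t/200}
 &\les \liminf_{n\to\infty}
   \bigl\| P_{t/n}^{\ot n} - Q_{t/n}^{\ot n} \bigr\|_{\mathrm{cb}} \\
 &\les \sup_{n}
   \bigl\| P_{t/n}^{\ot n} - Q_{t/n}^{\ot n} \bigr\|_{\mathrm{cb}}
 \les 2\sqrt{2\kappa t} \qquad (t>0).
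\end{aligned}
\end{equation}
The norms in~\eqref{intro} measure how well the two evolutions can be
distinguished by $n$ entangled probes, using total time $t$. So either
$Q$ is a Feynman--Kac perturbation of $P$, or the two can be told apart,
with arbitrarily small error, in an arbitrarily short time. On general
von~Neumann algebras the same holds with fidelity in place of the cb
norm (Theorem~\ref{main}). When $P$ comes from a flow, the first
alternative says that the generator of $Q$ is that of one of the
semigroups of~\cite{BLS} plus a completely positive map
(Theorem~\ref{flow main}). This is a form of Lindblad's theorem relative
to an unbounded generator.

The classical models for these results are Kakutani's dichotomy
(\cite{Kak}) and Kunita's description of absolutely continuous Markov
processes (\cite{Kun}). The cocycle approach to quantum Feynman--Kac
formulae goes back to Accardi (\cite{Acc}), and our multipliers are
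modelled on the vacuum-adapted ones of~\cite{BLS2}. The converse
theorems in~\cite{BLS} start from a cocycle and find its coefficients,
whereas ours start from two semigroups and must produce the cocycle.
Skeide (\cite{Ske}) realised spatial semigroups as cocycle perturbations
of a noise; there the unperturbed semigroup is trivial and no bound is
imposed on the cocycle. Perturbations with $\norm{P_t-Q_t} = O(t)$
belong to standard semigroup theory (\cite{BR}, Section~3.1), but
first-order perturbations are typically at distance of order $\sqrt t$.

The proof has two parts. The first is an inequality for the fidelity of
tensor powers of two completely positive maps, with universal constants,
which we obtain from the minimum principle for harmonic functions. The
second selects a cocycle from approximate solutions that are chosen
independently at each time scale.

The material is arranged as follows. Section~\ref{section:dilations}
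introduces dilations, multipliers and the constant $\kappa$.
Section~\ref{section:couplings} collects facts about couplings of
completely positive maps, and Section~\ref{section:powers} proves the
inequality for tensor powers. In Section~\ref{section:exp} multipliers
are constructed as stochastic exponentials and the selection theorem is
proved. Section~\ref{section:flows} identifies the multipliers of a QS
flow. Section~\ref{section:character} characterises Feynman--Kac
perturbations infinitesimally, and Section~\ref{section:FK} contains the
main theorems, with examples showing that their form cannot be
simplified.

\medskip\noindent
\emph{General notation.}
Inner products are conjugate linear in the first variable. The symbol
$\otol$ denotes the von~Neumann tensor product, on which tensor powers
of normal maps and functionals are understood to act. For completely
positive maps, $S \les T$ means that $T-S$ is completely positive. For a
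map $R$ we put $R^\dagger(a) := R(a^*)^*$. For a vector $\xi$, the
operator $u \mapsto u \ot \xi$ is written $E_\xi$, and its adjoint
$E^\xi$. The set of nonnegative dyadic rationals is $\Dy$.

\section{Dilations and multipliers}\label{section:dilations}

Throughout, $\Al$ is a von~Neumann algebra with separable predual,
acting on a Hilbert space $\init$. Separability is used only in quoting
the dilation theorem below.

A semigroup $T$ of normal bounded maps on a von~Neumann algebra is
called \emph{continuous} if $t \mapsto T_t(a)$ is ultraweakly continuous
for every $a$. In that case $t \mapsto \omega \circ T_t$ is norm
continuous for every normal functional $\omega$, and the weak*-generator
$\tau_T$ satisfies
\begin{equation}\label{Favard}
\Dom \tau_T = \{ a : \norm{T_t(a)-a} = O(t) \text{ as } t \to 0^+ \};
\end{equation}
see~\cite{BR}, Section~3.1. A \emph{Markov semigroup} is a continuous
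semigroup of normal unital completely positive maps.

\begin{defn}
A \emph{dilation} of a Markov semigroup $P$ on $\Al$ is a triple
$(\Ml,J,p)$, where $\Ml$ is a von~Neumann algebra, $J$ is a continuous
semigroup of normal *-endomorphisms of $\Ml$ and $p \in \Ml$ is a
projection, such that $p\Ml p$ is identified with $\Al$ and
\[
J_t(p) \ges p, \qquad p J_t(a) p = P_t(a) \qquad (a \in \Al,\ t \ges 0).
\]
\end{defn}

Every Markov semigroup on $\Al$ has a dilation (\cite{Bha} for
$B(\init)$; \cite{BhS}, \cite{MuS} and Chapter~8 of~\cite{Arv} in
general). QS flows provide further examples; see
Section~\ref{section:flows}.

Given a dilation, set $\Ml_t := J_t(p)\Ml p$. These spaces increase with
$t$, and $J_s(\Ml_t)\Ml_s \subset \Ml_{s+t}$. Each $x \in \Ml_t$
determines normal maps on $\Al$,
\[
S^x_t(a) := x^* J_t(a) x \quad \text{and} \quad R^x_t(a) := p J_t(a) x .
\]
Since $p = pJ_s(p)$, for $x \in \Ml_s$, $x' \in \Ml_t$ and
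$x'' = J_s(x')x$ we have
\begin{equation}\label{compose}
S^{x''}_{s+t} = S^x_s \circ S^{x'}_t
\quad \text{and} \quad
R^{x''}_{s+t} = R^x_s \circ R^{x'}_t .
\end{equation}
The norm
\[
|x|_t := \max\bigl\{ t^{-1/2}\norm{x},\ t^{-1}\norm{px} \bigr\}
\qquad (x \in \Ml_t,\ t>0)
\]
measures fluctuation and drift on their natural scales. Expanding
$(x-p)^*(x-p)$ shows that
\begin{equation}\label{contr}
\norm{x-p}^2 \les 2\norm{px-p} \qquad (x \in \Ml_t,\ \norm{x}\les 1).
\end{equation}

\begin{defn}
A \emph{multiplier} for the dilation is a family $y_t \in \Ml_t$
($t\ges0$) such that
\[
y_0 = p \quad \text{and} \quad y_{s+t} = J_s(y_t)\, y_s .
\]
An \emph{additive cocycle} is a family $b_t \in \Ml_t$ such that
\[
b_0 = 0 \quad \text{and} \quad b_{s+t} = b_s + J_s(b_t)\, p .
\]
We call $y$ \emph{regular} if $|y_t-p|_t$ is bounded for $0<t\les1$, and
$b$ \emph{regular} if $|b_t|_t$ is.
\end{defn}

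Regular cocycles of either kind are locally H\"older continuous in norm,
because $y_{s+t}-y_s = J_s(y_t-p)y_s$ and $b_{s+t}-b_s = J_s(b_t)p$.
Hence, by~\eqref{compose}, a regular multiplier determines continuous
semigroups on $\Al$,
\[
S^y_t := y_t^* J_t(\cdot)\, y_t \quad \text{and} \quad
R^y_t := p J_t(\cdot)\, y_t .
\]
We call $S^y$ the \emph{Feynman--Kac semigroup} of $y$, and we put
\[
\kappa(y) := \sup_{t>0}\, t^{-1}\norm{p y_t - p}.
\]
By~\eqref{contr}, a contractive multiplier with $\kappa(y)<\infty$ is
regular.

\begin{defn}\label{FK defn}
For Markov semigroups $P$ and $Q$ on $\Al$, let $\kappa(P,Q)$ be the
infimum of $\kappa(y)$ over all dilations of $P$ and all multipliers $y$
such that
\begin{equation}\label{FK formula}
Q_t(a) = y_t^* J_t(a)\, y_t \qquad (a \in \Al,\ t \ges 0),
\end{equation}
with $\inf \emptyset := \infty$. If $\kappa(P,Q)<\infty$ then $Q$ is a
\emph{Feynman--Kac perturbation} of~$P$.
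\end{defn}

\begin{rem}
Regularity is the intrinsic form of the requirement that the
coefficients be bounded. For a QS flow, the regular multipliers are
exactly the vacuum columns of the perturbation processes
of~\cite{BLS}; this is Theorem~\ref{flow multipliers}.
\end{rem}

\section{Couplings of completely positive maps}\label{section:couplings}

In this section and the next, $P$ and $Q$ are single normal unital
completely positive maps on $\Al$.

\begin{defn}
A linear map $R:\Al\to\Al$ is a \emph{coupling} of $(P,Q)$ if
\begin{equation}\label{block}
\begin{bmatrix} a & b \\ c & d \end{bmatrix} \mapsto
\begin{bmatrix} P(a) & R(b) \\ R^\dagger(c) & Q(d) \end{bmatrix}
\end{equation}
is completely positive on $M_2(\Al)$. The set of couplings is denoted
$\Cpl(P,Q)$. The \emph{defect} and the \emph{fidelity} of the pair are
\begin{align*}
\rho(P,Q) &:= \min\bigl\{ \norm{1-R(1)} : R \in \Cpl(P,Q) \bigr\}, \\
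\varphi(P,Q) &:= \max\bigl\{ \lambda : \re R(1) \ges \lambda 1
  \text{ for some } R \in \Cpl(P,Q) \bigr\}.
\end{align*}
\end{defn}

For a coupling $R$, finitely many $a_i,b_j \in \Al$ and
$u_i,v_j\in\init$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\Bigl| \sum_{i,j} \ip{u_i}{R(a_i^*b_j)v_j} \Bigr|^2 \les
\sum_{i,j} \ip{u_i}{P(a_i^*a_j)u_j} \,
\sum_{i,j} \ip{v_i}{Q(b_i^*b_j)v_j}.
\end{equation}
In particular, couplings are contractions. The set $\Cpl(P,Q)$ contains
$0$, is convex, is invariant under multiplication by phases and is
compact for pointwise ultraweak convergence. Thus the extrema above are
attained, both lie in $[0,1]$, and $\varphi \ges 1-\rho$. Couplings may
be composed, so
\begin{equation}\label{subadd}
\rho(P\circ P', Q\circ Q') \les \rho(P,Q) + \rho(P',Q').
\end{equation}

\begin{rem}
The quantity $\sqrt{2-2\varphi}$ is the Bures distance studied
in~\cite{KSW} and~\cite{BSu}. Block maps such as~\eqref{block} are a
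standard way of encoding pairs of units in a product system
(\cite{BBLS}).
\end{rem}

By a \emph{joint representation} of $P$ and $Q$ we mean commuting normal
unital representations $\pi$ of $\Al$ and $\pi'$ of $\Al'$ on a Hilbert
space $\Hil$, together with isometries $V,W:\init\to\Hil$, such that
\[
P = V^*\pi(\cdot)V, \quad Q = W^*\pi(\cdot)W, \quad
\pi'(a')V = Va', \quad \pi'(a')W = Wa' \quad (a'\in\Al').
\]
One is obtained from the direct sum of the two minimal Stinespring
representations, by commutant lifting (\cite{Arv69}, Theorem~1.3.1). We
set $\Nl := \bigl(\pi(\Al)\cup\pi'(\Al')\bigr)'$.

\begin{lemma}\label{bimodule}
In any joint representation,
\[
\Cpl(P,Q) = \{ V^*\pi(\cdot)TW : T \in \Nl,\ \norm{T}\les1 \}.
\]
\end{lemma}

\begin{proof}
If $T$ is a contraction in $\Nl$ then $R = V^*\pi(\cdot)TW$ takes values
in $\Al''=\Al$. The map~\eqref{block} is then the sum of the completely
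positive map $[a_{ij}] \mapsto [V_i^*\pi(a_{ij})V_j]$, where $V_1=V$ and
$V_2=TW$, and the completely positive map $W^*\pi(\cdot)(I-T^*T)W$
acting in the lower corner.

Conversely, let $R$ be a coupling. By~\eqref{CS} there is a contraction
$T$ from the closed span of $\pi(\Al)W\init$ to that of
$\pi(\Al)V\init$ such that
\[
\ip{\pi(a)Vu}{T\pi(b)Wv} = \ip{u}{R(a^*b)v}.
\]
Both subspaces reduce $\pi$ and $\pi'$. The formula shows that $T$
intertwines $\pi$ and, since $R$ takes values in $\Al$, also $\pi'$.
Extending $T$ by zero gives the required element of $\Nl$.
\end{proof}

For $\omega\in\Al_*$ put
\[
N(\omega) := \max\{ |\omega(R(1))| : R \in \Cpl(P,Q) \}.
\]
This is a seminorm, and $N(\omega) \les \norm{\omega}$.

\begin{lemma}\label{duality}
The following hold.
\begin{itemize}
\item[(a)] If $0<r<\rho(P,Q)$ then there is $\omega\in\Al_*$ with
$\norm{\omega}=1$ and $N(\omega) \les \re\omega(1) - r$.
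\item[(b)] $\varphi(P,Q)$ is the infimum of $N(\sigma)$ over the normal
states $\sigma$.
\item[(c)] Let $(P_i,Q_i)$ be a pair on $\Al_i$, with seminorm $N_i$,
for $i=1,2$. Then tensor products of couplings are couplings of
$(P_1\ot P_2, Q_1\ot Q_2)$, and the seminorm of this pair satisfies
$N(\omega_1\ot\omega_2) = N_1(\omega_1)N_2(\omega_2)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The set $\{1-R(1) : R\in\Cpl(P,Q)\}$ and the closed ball of radius
$r$ are disjoint, convex and ultraweakly compact. Separate them by a
normal functional of norm one, and use the invariance of $\Cpl(P,Q)$
under phases.

(b) Clearly $\varphi \les N(\sigma)$ for every normal state $\sigma$. If
$\lambda>\varphi$, separate the ultraweakly compact convex set
$\{\re R(1) : R\in\Cpl(P,Q)\}$ from the closed convex set
$\{a : a \ges \lambda 1\}$ by a nonzero hermitian normal functional
$\sigma$. Being bounded below on the second set, $\sigma$ is positive.
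After normalisation, $N(\sigma)\les\lambda$.

(c) By the commutation theorem for tensor products, the tensor product
of two joint representations is a joint representation, with
$\Nl = \Nl_1\otol\Nl_2$. Lemma~\ref{bimodule} gives the first claim. It
also shows that $N_i(\omega_i)$ is the norm of the normal functional
$T\mapsto\omega_i(V_i^*TW_i)$ on $\Nl_i$, and that
$N(\omega_1\ot\omega_2)$ is the norm of the tensor product of these two
functionals.
\end{proof}

\begin{lemma}\label{cb}
Let $\varphi=\varphi(P,Q)$. Then $\cbnorm{P-Q} \les 2\sqrt{1-\varphi^2}$.
If $\Al$ is injective then also $\cbnorm{P-Q} \ges 2(1-\varphi)$.
\end{lemma}

\begin{proof}
Let $R$ attain $\varphi$. Applying Stinespring's theorem
to~\eqref{block}, restricted to matrices with four equal entries, gives
a representation $\pi$ and isometries $V_1$, $V_2$ such that
\begin{equation}\label{common}
P = V_1^*\pi(\cdot)V_1 \quad \text{and} \quad Q = V_2^*\pi(\cdot)V_2,
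\end{equation}
with $V_1^*V_2 = R(1)$. For a unit vector $u\in\init\ot\mathbb{C}^m$,
the unit vectors $(V_i\ot I)u$ have inner product of modulus at least
$\varphi$. Their vector states therefore differ in norm by at most
$2\sqrt{1-\varphi^2}$. Since $P-Q$ is hermitian, this proves the first
inequality.

For the second we use Theorem~1 of~\cite{KSW}: for maps into $B(\init)$,
the infimum of $\norm{V_1-V_2}^2$ over all
representations~\eqref{common} is at most $\cbnorm{P-Q}$. Given such a
representation, compose $V_1^*\pi(\cdot)V_2$ with a conditional
expectation of $B(\init)$ onto $\Al$. The result is a coupling $R$ with
$\re R(1) \ges 1-\frac12\norm{V_1-V_2}^2$.
\end{proof}

\section{Tensor powers}\label{section:powers}

The fidelity of a pair does not determine that of its tensor powers,
since small phase differences can accumulate coherently. The defect does
determine it, up to universal constants.

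\begin{thm}\label{powers}
Let $\rho = \rho(P,Q)$. For all $n\ges1$,
\[
1-n\rho \les \varphi\bigl(P^{\ot n},Q^{\ot n}\bigr) \les 2e^{-n\rho/200}.
\]
\end{thm}

\begin{proof}
Write $\varphi_n$ for the middle term. If $R$ attains $\rho$ then
$R^{\ot n}$ is a coupling and $\norm{1-R(1)^{\ot n}} \les n\rho$, which
gives the lower bound. For the upper bound we may assume that $\rho>0$.
We first show that
\begin{equation}\label{half}
\varphi_n \ges \tfrac12 \quad \text{implies} \quad n\rho < 134 .
\end{equation}

Let $0<r<\rho$ and take $\omega$ as in Lemma~\ref{duality}(a). Write
$\omega = \omega_1+i\nu$, with $\omega_1$ and $\nu$ hermitian, and set
\[
\sigma := \omega_1 + |\omega_1| + |\nu|, \qquad s := \sigma(1), \qquad
d := \nu(1).
\]
Then $\sigma\pm\nu\ges0$, $|d|\les s$ and $0<s\les3$. Moreover
\[
N(\sigma+i\nu) \les N(\omega) + |\omega_1|(1) + |\nu|(1) \les s-r .
\]
Consider the triangle
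\[
D := \{ z = x+iy : y\ges0,\ |x|+y\les\tfrac12 \}.
\]
For $z\in D$ we have
$\sigma+z\nu = y(\sigma+i\nu) + \bigl((1-y)\sigma+x\nu\bigr)$, and the
second summand is a positive functional. Hence
\begin{equation}\label{N bound}
N(\sigma+z\nu) \les s+xd-yr, \qquad \text{while} \qquad
|s+zd| \ges s+xd \ges s/2 .
\end{equation}

Suppose that $\varphi_n\ges\frac12$. Choose a coupling $R$ of
$(P^{\ot n},Q^{\ot n})$ such that $\re R(1)\ges\frac12$, and define
\[
g(z) := \frac{(\sigma+z\nu)^{\ot n}\bigl(R(1)\bigr)}{(s+zd)^n}.
\]
This function is holomorphic near $D$. By~\eqref{N bound} and
Lemma~\ref{duality}(c),
\[
|g|\les1 \ \text{ on } D \qquad \text{and} \qquad
|g(iy)| \les e^{-nyr/3} \quad (0\les y\les\tfrac12).
\]
On the base of $D$, the number $g(x)$ is the value of a normal state at
$R(1)$, so $\re g(x)\ges\frac12$. The harmonic function
$h(x+iy) := y+x^2-y^2$ is nonnegative on the base of $D$ and equals
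$\frac14$ on the other two sides. Thus $\re g+8h\ges\frac12$ on the
boundary of $D$, and so on all of $D$. Evaluating at $z=i/32$ gives
\[
e^{-nr/96} \ges \re g(i/32) \ges \tfrac14 .
\]
Letting $r\to\rho$ yields $n\rho\les96\log4<134$, which
proves~\eqref{half}.

Now let $m=\lceil134/\rho\rceil$, so that $m\les135/\rho$ and
$\varphi_m<\frac12$. By parts (b) and (c) of Lemma~\ref{duality}, the
sequence $(\varphi_n)$ is submultiplicative. Therefore
\[
\varphi_n \les 2^{-\lfloor n/m\rfloor} \les 2\cdot2^{-n\rho/135}
\les 2e^{-n\rho/200}. \qedhere
\]
\end{proof}

Let $\Al=B(\init)$. A \emph{sequential protocol} with $n$ uses of $P$ is
a composition of $n$ ampliations $P\ot\id$ with normal unital completely
positive maps that do not depend on $P$.

\begin{cor}\label{queries}
Let $\Al=B(\init)$ and $\rho=\rho(P,Q)>0$. Running a sequential protocol
with $n$ uses on $P$ and on $Q$ gives maps at cb distance at most
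$2\sqrt{2n\rho}$, which is less than $1$ if $n<1/(8\rho)$. On the other
hand, $\cbnorm{P^{\ot n}-Q^{\ot n}}\ges1$ for some $n\les279/\rho$.
\end{cor}

\begin{proof}
The defect vanishes on a pair of equal maps and is not increased by
ampliation. By~\eqref{subadd}, the two maps given by the protocol have
defect at most $n\rho$. Now apply Lemma~\ref{cb}; for the last
statement, use Theorem~\ref{powers} as well, with
$n=\lceil278/\rho\rceil$.
\end{proof}

\begin{rem}
So, for discriminating two channels with bounded error, parallel use is
optimal up to a universal factor. Bounds like the lower one in
Theorem~\ref{powers} are familiar in quantum metrology (\cite{YuF}). The
closest results to the upper bound that we know concern a fixed smooth
family of finite-dimensional channels, in the limit of many uses
(\cite{ZhJ},~\cite{KGAD}). We need a bound that is uniform in the pair,
since our maps will vary with $n$.
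\end{rem}

\section{Stochastic exponentials}\label{section:exp}

In this section $(\Ml,J,p)$ is a fixed dilation. For $\delta>0$ and
$u,c\in\Ml_\delta$, define elements of $\Ml_{n\delta}$ by
\[
u^{(0)} := p, \qquad u^{(n+1)} := J_{n\delta}(u)\,u^{(n)}, \qquad
c^{[n]} := \sum_{i<n} J_{i\delta}(c)\,p .
\]
The step $\delta$ will be clear from the context. These satisfy the
discrete cocycle identities
\begin{equation}\label{discrete}
u^{(m+n)} = J_{m\delta}(u^{(n)})\,u^{(m)}
\quad \text{and} \quad
c^{[m+n]} = c^{[m]} + J_{m\delta}(c^{[n]})\,p .
\end{equation}
The next lemma takes the place of the fundamental estimate of QS
calculus.

\begin{lemma}\label{basic}
Let $t=n\delta\les1$, $c\in\Ml_\delta$ and $x_i\in\Ml_{i\delta}$ for
$0\les i<n$. Then
\[
\Bigl| \sum_{i<n} J_{i\delta}(c)\,x_i \Bigr|_t \les 2\,|c|_\delta\,X,
\qquad \text{where } X^2 := \frac1n\sum_{i<n}\norm{x_i}^2 .
\]
\end{lemma}

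\begin{proof}
Write $c = pc+c'$, where $c' = (J_\delta(p)-p)c$. The range of
$J_{i\delta}(c')$ lies in that of the projection
$J_{(i+1)\delta}(p)-J_{i\delta}(p)$. These projections are orthogonal to
each other and to $p$. So the part of the sum involving $c'$ is
annihilated by $p$ and has norm at most
$\norm{c}\sqrt n\,X\les|c|_\delta\sqrt t\,X$. The part involving $pc$
has norm at most $n\norm{pc}X\les|c|_\delta\,tX$.
\end{proof}

\begin{lemma}\label{estimates}
For each $\alpha>0$ there is a constant $C$ with the following property.
If $t=n\delta\les1$, and $u,v\in\Ml_\delta$ satisfy
$|u-p|_\delta\les\alpha$ and $|v-p|_\delta\les\alpha$, then
\begin{itemize}
\item[(a)] $|u^{(n)}-p|_t\les C$;
\item[(b)] $|u^{(n)}-p-(u-p)^{[n]}|_t\les C\sqrt t$;
\item[(c)] $|u^{(n)}-v^{(n)}|_t\les C\,|u-v|_\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $c=u-p$. Since $u^*u = p+pc+(pc)^*+c^*c$, we have
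$\norm{u}^2\les1+(2\alpha+\alpha^2)\delta$. So $u^{(i)}$, and likewise
$v^{(i)}$, has norm at most $K:=e^{\alpha+\alpha^2/2}$ for $i\les n$.
Telescoping gives
\[
u^{(n)}-p = \sum_{i<n}J_{i\delta}(c)\,u^{(i)}, \qquad
u^{(n)}-p-c^{[n]} = \sum_{i<n}J_{i\delta}(c)\,(u^{(i)}-p).
\]
Applying Lemma~\ref{basic} to the first sum gives (a), with constant
$2\alpha K$. Hence $\norm{u^{(i)}-p}\les2\alpha K\sqrt t$ for $i\les n$,
and applying the lemma to the second sum gives (b).

For (c), let $d_i=u^{(i)}-v^{(i)}$ and $\eta=|u-v|_\delta$. For
$m\les n$,
\begin{equation}\label{difference}
d_m = \sum_{i<m}J_{i\delta}(u-v)\,v^{(i)} + \sum_{i<m}J_{i\delta}(c)\,d_i,
\end{equation}
so $\norm{d_m}^2\les8K^2\eta^2+8\alpha^2\delta\sum_{i<m}\norm{d_i}^2$ by
Lemma~\ref{basic}. Gronwall's inequality gives
$\norm{d_m}^2\les8K^2e^{8\alpha^2}\eta^2$. One more application of
Lemma~\ref{basic} to~\eqref{difference} completes the proof.
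\end{proof}

From now on, limits as $\delta\to0$ are taken through the values
$2^{-m}$.

\begin{thm}\label{exp}
Let $b$ be a regular additive cocycle. There is a unique regular
multiplier $y=\Exp b$ such that $|y_t-p-b_t|_t=O(\sqrt t)$ as $t\to0^+$.
Moreover, if $z_\delta\in\Ml_\delta$ and
$|z_\delta-p-b_\delta|_\delta\to0$, then
\begin{equation}\label{product}
y_t = \lim_{\delta\to0} z_\delta^{(t/\delta)} \quad \text{in norm}
\qquad (t\in\Dy).
\end{equation}
\end{thm}

\begin{proof}
Set $u_t=p+b_t$. As $b_\delta^{[n]}=b_{n\delta}$,
Lemma~\ref{estimates}(b) gives
\begin{equation}\label{almost}
|u_\delta^{(n)}-u_{n\delta}|_{n\delta}\les C\sqrt{n\delta}
\qquad (n\delta\les1).
\end{equation}
Take $n=2$ and apply Lemma~\ref{estimates}(c), with step $2\delta$, to
$u_\delta^{(2)}$ and $u_{2\delta}$. This gives a constant $C'$ such that
\[
\bigl|u_\delta^{(t/\delta)}-u_{2\delta}^{(t/2\delta)}\bigr|_t
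\les C'\sqrt\delta
\]
whenever $t\in\,]0,1]$ is a multiple of $2\delta$. These bounds are
summable, so $y_t:=\lim u_\delta^{(t/\delta)}$ exists in norm for dyadic
$t\les1$. By~\eqref{discrete}, the limit exists for all $t\in\Dy$ and
satisfies the multiplier identity on $\Dy$. By~\eqref{almost},
$|y_t-p-b_t|_t\les C\sqrt t$ for dyadic $t\les1$.

It follows that $y$ is locally H\"older continuous on $\Dy$, so it
extends to $\Rplus$. Approximating $t$ from below shows that
$y_t\in\Ml_t$. The estimate persists by norm continuity, and the
multiplier identity persists because $J$ is continuous.

By Lemma~\ref{estimates}(c) and~\eqref{discrete},
$z_\delta^{(t/\delta)}-u_\delta^{(t/\delta)}\to0$, which
proves~\eqref{product}. If $y'$ is a second multiplier with the stated
property, taking $z_\delta=y'_\delta$ shows that $y'=y$.
\end{proof}

\begin{rem}
One should think of $\Exp b$ as the solution of $dy=(db)\,y$. The proof
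is a sewing argument, with the two scales used in~\cite{Le}. Related
constructions are the passage between additive and unitary cocycles for
noncommutative Bernoulli shifts (\cite{HKK},~\cite{Kos}) and the
construction of units in~\cite{LSk}.
\end{rem}

The following selection theorem is the second main ingredient.

\begin{thm}\label{selection}
For each dyadic $t>0$, let $\cD_t$ be a nonempty ultraweakly closed
subset of $\Ml_t$. Suppose that $J_s(\cD_t)\cD_s\subset\cD_{s+t}$ for
all $s$ and $t$, and that
\[
\alpha := \sup\{ |x-p|_t : x\in\cD_t,\ t\les1 \} < \infty .
\]
Then there is a regular additive cocycle $b$ such that
$(\Exp b)_t\in\cD_t$ for all dyadic $t>0$.
\end{thm}

\begin{proof}
For each $\delta=2^{-m}$ choose any $u_\delta\in\cD_\delta$. For dyadic
$t>0$ and sufficiently small $\delta$, set
\[
z_t^\delta := u_\delta^{(t/\delta)}\in\cD_t
\quad \text{and} \quad
b_t^\delta := (u_\delta-p)^{[t/\delta]} .
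\]
By Lemmas~\ref{basic} and~\ref{estimates}(b),
\begin{equation}\label{uniform}
|b_t^\delta|_t\les2\alpha \quad \text{and} \quad
|z_t^\delta-p-b_t^\delta|_t\les C\sqrt t \qquad (t\les1).
\end{equation}
By~\eqref{discrete}, both families are bounded in $\delta$ for each
fixed $t$. Let $z_t\in\cD_t$ and $b_t$ be their ultraweak limits along a
fixed free ultrafilter. The bounds~\eqref{uniform} pass to the limit.

The additive identity in~\eqref{discrete} is linear and each $J_s$ is
normal, so $b_{s+t}=b_s+J_s(b_t)p$ on $\Dy$. As in the previous proof,
$b$ extends by continuity to a regular additive cocycle. Now
$|z_\delta-p-b_\delta|_\delta\to0$, so~\eqref{product} exhibits
$(\Exp b)_t$ as a norm limit of the elements
$z_\delta^{(t/\delta)}\in\cD_t$.
\end{proof}

\begin{rem}
There is no reason for the family $z$ to be a multiplier, since
multiplication is not jointly ultraweakly continuous. This is why the
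limit is taken in the additive identity and the product is formed
afterwards.
\end{rem}

\begin{cor}\label{bijection}
The map $\Exp$ is a bijection from regular additive cocycles to regular
multipliers.
\end{cor}

\begin{proof}
For surjectivity, apply Theorem~\ref{selection} to $\cD_t=\{y_t\}$. If
$\Exp b=\Exp b'$ then $c=b-b'$ is an additive cocycle with
$|c_\delta|_\delta\to0$. By Lemma~\ref{basic},
$|c_t|_t\les2|c_\delta|_\delta$ for dyadic $t\les1$ and small $\delta$,
so $c=0$.
\end{proof}

\section{Multipliers for a QS flow}\label{section:flows}

We follow the terminology of~\cite{BLS}. Let $\Fock$ be the symmetric
Fock space over $L^2(\Rplus;\noise)$, with exponential vectors $\ve(f)$
and vacuum $\Omega$, and let $\mathbb{E}(T):=E^\Omega TE_\Omega$. Let
$j$ be a QS flow on $\Al$, with expectation semigroup
$P=(\mathbb{E}\circ j_t)_{t\ges0}$. Its $E_0$-semigroup $J$ on
$\Ml:=\Al\otol B(\Fock)$ is given by
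\[
J_t(a\ot z) = j_t(a)\bigl(1\ot\sigma_t(z)\bigr),
\]
where $\sigma$ is the CCR flow. Put
$p:=1\ot|\Omega\rangle\langle\Omega|$. Then $J_t(p)$ is the projection
onto $\init\ot\Fock_{[0,t[}\ot\Omega$, and $(\Ml,J,p)$ is a dilation of
$P$. We identify $x\in\Ml p$ with the operator $xE_\Omega$ from $\init$
to $\init\ot\Fock$.

For $k\in\Al$ and $l\in|\noise\rangle\otol\Al$, the QS differential
equation
\begin{equation}\label{QSDE}
Y_0=I, \qquad dY_t=\wt{\jmath}_t(F)\,\wt Y_t\,d\Lambda_t, \qquad
\text{where } F=\begin{bmatrix} k & -l^* \\ l & 0 \end{bmatrix},
\end{equation}
has a unique strong solution $Y^{k,l}$; the tildes denote ampliation.
This solution is quasicontractive and satisfies $Y_{s+t}=J_s(Y_t)Y_s$
(\cite{BLS}, Theorem~4.1, Corollary~4.4 and Theorems~4.5 and~5.2). By
adaptedness, $Y^{k,l}p$ is a multiplier. Its Feynman--Kac semigroup is
the one constructed in~\cite{BLS},
\begin{equation}\label{Skl}
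S^{k,l}_t := \mathbb{E}\bigl[(Y^{k,l}_t)^*j_t(\cdot)\,Y^{k,l}_t\bigr].
\end{equation}

\begin{thm}\label{flow multipliers}
Each multiplier $Y^{k,l}p$ is regular. Conversely, every regular
multiplier $y$ for this dilation equals $Y^{k,l}p$ for some $k$ and $l$
with $\norm{k}\les\kappa(y)$.
\end{thm}

\begin{proof}
For a locally bounded, strongly continuous family $x_s\in\Ml_s$, set
\[
I_t(x) := \int_0^t j_s(k)\,x_s\,ds + \int_0^t\wt{\jmath}_s(l)\,x_s\,dA^*_s .
\]
The creation integral is annihilated by $p$ and obeys the It\^o
isometry, so
\[
|I_t(x)|_t\les\bigl(\norm{k}+\norm{l}\bigr)\sup_{s\les t}\norm{x_s}
\qquad (t\les1).
\]
Applied to the vacuum, \eqref{QSDE} says that $x=Y^{k,l}p$ satisfies
$x_t=p+I_t(x)$. Thus $x$ is regular and, since $x_t-p-I_t(p)=I_t(x-p)$,
\begin{equation}\label{first order}
|Y^{k,l}_tp-p-I_t(p)|_t=O(\sqrt t).
\end{equation}

Conversely, let $y$ be a regular multiplier; by
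Corollary~\ref{bijection}, $y=\Exp b$. Let $V_\delta$ be the isometry
from $\noise\ot\init$ to $\init\ot\Fock$ that sends $c\ot u$ to
$u\ot\delta^{-1/2}c_{[0,\delta[}$, where $c_{[0,\delta[}$ is the
one-particle vector $c\,1_{[0,\delta[}$. The families
\[
k_\delta := \delta^{-1}E^\Omega b_\delta\in\Al
\quad \text{and} \quad
l_\delta := \delta^{-1/2}V_\delta^*b_\delta\in|\noise\rangle\otol\Al
\]
are bounded. Let $k$ and $l$ be their ultraweak limits along a free
ultrafilter. Since $|y_\delta-p-b_\delta|_\delta\to0$, we have
$\norm{k}\les\kappa(y)$. As
$\norm{\ve(c_{[0,\delta[})-\Omega-c_{[0,\delta[}}=O(\delta)$,
\begin{equation}\label{slice}
\delta^{-1}E^{\ve(c_{[0,\delta[})}b_\delta
 = k_\delta+E^cl_\delta+O(\sqrt\delta) \qquad (c\in\noise).
\end{equation}

Let $f$ be a right-continuous step function with dyadic discontinuities,
and set $T_s(a):=E^{\ve(f)}j_s(a)E_\Omega$. If $f$ equals $c$ on
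$[s,s+\delta[$ then
\[
E^{\ve(f)}J_s(x)\,p = T_s\bigl(E^{\ve(c_{[0,\delta[})}x\bigr)
\qquad (x\in\Ml_\delta);
\]
this is clear for simple tensors and extends by normality. Since
$b_t=b_\delta^{[t/\delta]}$, \eqref{slice} gives, for $t\in\Dy$,
\[
E^{\ve(f)}b_t = \delta\sum_{i<t/\delta}
 T_{i\delta}\bigl(k_\delta+E^{f(i\delta)}l_\delta\bigr)+O(\sqrt\delta).
\]
For $\omega\in\Al_*$ the map $s\mapsto\omega\circ T_s$ is norm
continuous, because $J$ is a continuous semigroup. We may therefore pass
to the limit along the ultrafilter:
\[
E^{\ve(f)}b_t=\int_0^tT_s\bigl(k+E^{f(s)}l\bigr)\,ds=E^{\ve(f)}I_t(p).
\]
The vectors $\ve(f)$ are total, so $b_t=I_t(p)$ for $t\in\Dy$.
By~\eqref{first order} we may take $z_\delta=Y^{k,l}_\delta p$
in~\eqref{product}. Hence $y=Y^{k,l}p$ on $\Dy$, and so everywhere.
\end{proof}

\section{Characterisation of Feynman--Kac perturbations}
\label{section:character}

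From here on, $P$ and $Q$ are Markov semigroups on $\Al$, and
$(\Ml,J,p)$ is an arbitrary dilation of $P$.

\begin{lemma}\label{rate}
The limit $\gamma:=\lim_{t\to0^+}t^{-1}\rho(P_t,Q_t)$ exists in
$[0,\infty]$, and $\rho(P_t,Q_t)\les\gamma t$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the lower limit, which we may suppose finite. Choose
$t_m\to0$ and $R_m\in\Cpl(P_{t_m},Q_{t_m})$ such that
$t_m^{-1}\norm{1-R_m(1)}\to\gamma$. Given $t>0$, let
$n_m=\lfloor t/t_m\rfloor$. The power $R_m^{n_m}$ is a coupling at time
$n_mt_m$, and it moves $1$ by at most $n_m\norm{1-R_m(1)}$. Any
pointwise ultraweak cluster point $R$ of these powers is a coupling of
$(P_t,Q_t)$ with $\norm{1-R(1)}\les\gamma t$. Both claims follow.
\end{proof}

\begin{lemma}\label{realise}
For all $t>0$,
\[
\Cpl(P_t,Q_t)=\{R^x_t : x\in\Ml_t,\ S^x_t\les Q_t\}.
\]
\end{lemma}

\begin{proof}
If $S^x_t\les Q_t$ then, for $R=R^x_t$, the map~\eqref{block} is the sum
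of $[a_{ij}]\mapsto[x_i^*J_t(a_{ij})x_j]$, where $x_1=p$ and $x_2=x$,
and of $Q_t-S^x_t$ acting in the lower corner. So $R^x_t$ is a coupling.

Conversely, let $R$ be a coupling. Let $\Ml$ act on $\Kil$, take
$\init=p\Kil$, and let $\Kil_t$ be the closed span of $J_t(\Al)\init$.
This subspace is invariant under $J_t(\Al)$ and under $\Ml'$.
By~\eqref{CS} there is a contraction $x:\init\to\Kil_t$ such that
\[
\ip{J_t(a)u}{xv}=\ip{u}{R(a^*)v} \qquad (a\in\Al,\ u,v\in\init).
\]
Extend $x$ by zero on $\init^\perp$. For $m\in\Ml'$,
\[
\ip{J_t(a)u}{mxv}=\ip{m^*u}{R(a^*)v}=\ip{u}{R(a^*)mv}=\ip{J_t(a)u}{xmv}.
\]
Thus $x\in\Ml''=\Ml$, so $x\in\Ml_t$ and $R=R^x_t$. Finally, the vector
$\zeta=\sum_jJ_t(b_j)xv_j$ lies in $\Kil_t$, and its inner product with
$\sum_iJ_t(a_i)u_i$ is the sum on the left of~\eqref{CS}. Therefore
$\norm{\zeta}^2\les\sum_{i,j}\ip{v_i}{Q_t(b_i^*b_j)v_j}$, which says
that $S^x_t\les Q_t$.
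\end{proof}

We write $S\les Q$ if $S_t\les Q_t$ for all $t$.

\begin{lemma}\label{jumps}
Let $S=S^y$ for a regular multiplier $y$. The following are equivalent:
\begin{itemize}
\item[(i)] $S\les Q$;
\item[(ii)] $\Dom\tau_Q=\Dom\tau_S$, and $\tau_Q=\tau_S+\Psi$ on this
domain for some completely positive map $\Psi:\Al\to\Al$.
\end{itemize}
\end{lemma}

\begin{proof}
If (i) holds then $Q_t-S_t$ is completely positive, with norm
$\norm{p-y_t^*y_t}$, and this is $O(t)$ by regularity. The domains agree
by~\eqref{Favard}, and any pointwise ultraweak cluster point of
$t^{-1}(Q_t-S_t)$ as $t\to0^+$ serves as $\Psi$.

Suppose that (ii) holds. Let $a$ be a positive matrix with entries in
$\Dom\tau_Q$, and let $\omega$ be a normal state on the corresponding
matrix algebra; all maps act entrywise. The function
$s\mapsto\omega\bigl(S_{t-s}Q_s(a)\bigr)$ is continuous on $[0,t]$, with
right derivative $\omega\bigl(S_{t-s}\Psi Q_s(a)\bigr)\ges0$. Hence
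$S_t(a)\les Q_t(a)$. An arbitrary positive matrix $a$ is the ultraweak
limit of the matrices $r^{-1}\int_0^rQ_s(a)\,ds$, which are of this
kind. So (i) follows by the normality of $S_t$ and $Q_t$.
\end{proof}

\begin{thm}\label{character}
For all Markov semigroups $P$ and $Q$ on $\Al$,
\[
\kappa(P,Q)=\lim_{t\to0^+}\frac{\rho(P_t,Q_t)}{t}
 =\sup_{t>0}\frac{\rho(P_t,Q_t)}{t}.
\]
For any given dilation of $P$, this number also equals the infimum of
$\kappa(y)$ over the regular multipliers $y$ such that $S^y\les Q$. When
it is finite, this infimum and the one in Definition~\ref{FK defn} are
both attained.
\end{thm}

\begin{proof}
Let $\gamma$ be as in Lemma~\ref{rate}. If $y$ is a multiplier, for any
dilation of $P$, such that $y_t^*J_t(\cdot)y_t\les Q_t$ for all $t$,
then Lemma~\ref{realise} gives $\rho(P_t,Q_t)\les\norm{py_t-p}$. So
$\gamma\les\kappa(y)$. It remains to show that both infima are attained
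with value $\gamma$ when $\gamma<\infty$.

In the given dilation, put
\[
\cD_t:=\{x\in\Ml_t : S^x_t\les Q_t,\ \norm{px-p}\les\gamma t\}.
\]
This set is nonempty, by Lemmas~\ref{rate} and~\ref{realise}. It is
ultraweakly closed, because the condition $S^x_t\les Q_t$ is the family
of inequalities
\[
\Bigl\|\sum_jJ_t(b_j)xv_j\Bigr\|^2\les\sum_{i,j}\ip{v_i}{Q_t(b_i^*b_j)v_j}.
\]
Its elements are contractions, so
$|x-p|_t\les\max\{\gamma,\sqrt{2\gamma}\}$ on $\cD_t$, by~\eqref{contr}.
Since $px=R^x_t(p)$ and each $R^x_t$ is contractive, \eqref{compose}
shows that $J_s(\cD_t)\cD_s\subset\cD_{s+t}$.
Theorem~\ref{selection} now provides a regular multiplier $y$ with
$y_t\in\cD_t$ for dyadic $t>0$. By continuity, $S^y\les Q$ and
$\kappa(y)\les\gamma$.

To turn domination into equality we enlarge the dilation. By
Lemma~\ref{realise}, $R^y_t$ is a coupling of $(P_t,Q_t)$ for each $t$.
As $R^y$ is a continuous semigroup of normal maps, the block
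maps~\eqref{block} form a Markov semigroup $\Phi$ on $M_2(\Al)$. Take a
dilation $(\Ml^\circ,J^\circ,p^\circ)$ of $\Phi$, and let $e_{ij}$ be
the matrix units of $M_2(\Al)=p^\circ\Ml^\circ p^\circ$. Since
$\Phi_t(e_{ii})=e_{ii}$, we have $J^\circ_t(e_{ii})\ges e_{ii}$. Thus
$(\Ml^\circ,J^\circ,e_{11})$ is a dilation of $P$, with $\Al$ identified
with the upper corner. Set
\[
y^\circ_t:=J^\circ_t(e_{12})\,e_{21}.
\]
This is a multiplier, because
\[
J^\circ_s(y^\circ_t)\,y^\circ_s
 =J^\circ_{s+t}(e_{12})\,J^\circ_s(e_{22})\,e_{21}=y^\circ_{s+t}.
\]
Furthermore, for $a\in\Al$,
\begin{align*}
(y^\circ_t)^*J^\circ_t(ae_{11})\,y^\circ_t
 &=e_{12}\,\Phi_t(ae_{22})\,e_{21}=Q_t(a)e_{11}, \\
e_{11}\,y^\circ_t&=e_{11}\,\Phi_t(e_{12})\,e_{21}=R^y_t(1)e_{11}.
\end{align*}
So $y^\circ$ satisfies~\eqref{FK formula}, and
$\kappa(y^\circ)=\kappa(y)\les\gamma$.
\end{proof}

\section{The converse Feynman--Kac theorem}\label{section:FK}

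We can now combine the two halves of the paper. By convention,
$e^{-\infty}=0$.

\begin{thm}\label{main}
Let $P$ and $Q$ be Markov semigroups on $\Al$. Set $\kappa=\kappa(P,Q)$
and $\varphi_n(t)=\varphi\bigl(P_{t/n}^{\ot n},Q_{t/n}^{\ot n}\bigr)$.
Then
\[
1-\kappa t\les\inf_n\varphi_n(t)\les\limsup_{n\to\infty}\varphi_n(t)
\les2e^{-\kappa t/200} \qquad (t>0).
\]
Consequently, exactly one of the following holds.
\begin{itemize}
\item[(a)] There are a dilation $(\Ml,J,p)$ of $P$ and a regular
additive cocycle $b$ such that
\[
Q_t=(\Exp b)_t^*\,J_t(\cdot)\,(\Exp b)_t \qquad (t\ges0).
\]
\item[(b)] For every $t>0$, $\varphi_n(t)\to0$ as $n\to\infty$.
\end{itemize}
If $\Al$ is injective then the inequalities~\eqref{intro} hold, and
\textup{(b)} is equivalent to the condition
\[
\lim_{n\to\infty}
\bigl\|P_{t/n}^{\ot n}-Q_{t/n}^{\ot n}\bigr\|_{\mathrm{cb}}=2
\qquad \text{for every } t>0 .
\]
\end{thm}

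\begin{proof}
By Theorem~\ref{character}, the numbers $n\rho(P_{t/n},Q_{t/n})$ are at
most $\kappa t$ and converge to $\kappa t$. The estimates therefore
follow from Theorem~\ref{powers}, and they show that (b) holds if and
only if $\kappa=\infty$. By Theorem~\ref{character} and
Corollary~\ref{bijection}, $\kappa<\infty$ implies (a). Conversely, (a)
and Lemma~\ref{realise} give $\rho(P_t,Q_t)=O(t)$, so $\kappa<\infty$.
Tensor powers of an injective algebra are injective, so the last part
follows from Lemma~\ref{cb}.
\end{proof}

\begin{rem}
By~\eqref{subadd} and Theorem~\ref{character}, the argument of
Corollary~\ref{queries} shows that a sequential protocol of total
duration $t$ separates $P$ from $Q$ by at most $2\sqrt{2\kappa t}$.
Allowing feedback therefore does not alter the dichotomy.
\end{rem}

Definition~\ref{FK defn} is not visibly symmetric or transitive, but
both properties now follow.

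\begin{cor}\label{metric}
The function $\sqrt\kappa$ is a metric, with values in $[0,\infty]$, on
the set of Markov semigroups on $\Al$. In particular, Feynman--Kac
perturbation is an equivalence relation.
\end{cor}

\begin{proof}
By Theorem~\ref{character}, it suffices to show that $\sqrt\rho$ is a
metric on normal unital completely positive maps. It vanishes exactly on
equal pairs, by Lemma~\ref{cb}, and it is symmetric because
$\Cpl(Q,P)=\Cpl(P,Q)^\dagger$. Represent three such maps jointly, by
isometries $V_1$, $V_2$ and $V_3$. Using Lemma~\ref{bimodule}, choose
contractions $T_1,T_2\in\Nl$ that attain the defects $\rho_1$ and
$\rho_2$ of the two consecutive pairs. Then
\begin{multline*}
V_1^*T_1T_2V_3-1=(V_1^*T_1V_2-1)+(V_2^*T_2V_3-1)\\
+(T_1^*V_1-V_2)^*(T_2V_3-V_2).
\end{multline*}
The two factors in the last term have norms at most $\sqrt{2\rho_1}$ and
$\sqrt{2\rho_2}$. So the left-hand side has norm at most
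$(\sqrt{\rho_1}+\sqrt{\rho_2})^2$.
\end{proof}

For the expectation semigroup of a flow, the perturbations can be
described in terms of that flow itself, with no change of dilation. Let
$j$ be a QS flow, and let
\[
\theta=\begin{bmatrix}\mathcal{L}&\partial^\dagger\\
\partial&\pi-\iota\end{bmatrix}
\]
be its ultraweak stochastic derivative, as in Section~8 of~\cite{BLS}.

\begin{thm}\label{flow main}
Let $P$ be the expectation semigroup of $j$, and let $Q$ be any Markov
semigroup on $\Al$. The following are equivalent:
\begin{itemize}
\item[(i)] $Q$ is a Feynman--Kac perturbation of $P$;
\item[(ii)]
$\limsup_n\varphi\bigl(P_{t/n}^{\ot n},Q_{t/n}^{\ot n}\bigr)>0$ for some
$t>0$;
\item[(iii)] there are $k\in\Al$, $l\in|\noise\rangle\otol\Al$ and a
completely positive map $\Psi$ on $\Al$ such that the semigroup
$S=S^{k,l}$ of~\eqref{Skl} satisfies
\[
\Dom\tau_Q=\Dom\tau_S \quad \text{and} \quad \tau_Q=\tau_S+\Psi .
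\]
\end{itemize}
In this case $\kappa(P,Q)$ is the least possible value of $\norm{k}$,
and for all $a\in\Dom\theta$ we have $a\in\Dom\tau_Q$ and
\begin{equation}\label{generator}
\tau_Q(a)=\mathcal{L}(a)+l^*\partial(a)+\partial^\dagger(a)l
 +l^*\pi(a)l+k^*a+ak+\Psi(a).
\end{equation}
\end{thm}

\begin{proof}
The equivalence of (i) and (ii) is part of Theorem~\ref{main}. If (i)
holds then Theorem~\ref{character}, applied to the dilation of
Section~\ref{section:flows}, gives a regular multiplier $y$ with
$S^y\les Q$ and $\kappa(y)=\kappa(P,Q)$.
Theorem~\ref{flow multipliers} and Lemma~\ref{jumps} then give (iii),
with $\norm{k}\les\kappa(P,Q)$.

If (iii) holds then $y=Y^{k,l}p$ satisfies $S^y\les Q$, by
Lemma~\ref{jumps}, and so is contractive. Since
$py_t-p=\int_0^tp\,j_s(k)y_s\,ds$, we have $\kappa(y)\les\norm{k}$.
Hence $\kappa(P,Q)\les\norm{k}$, by Theorem~\ref{character}.

Finally, Theorem~8.1 of~\cite{BLS} states that $\tau_S$ extends the map
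on $\Dom\theta$ given by the first six terms on the right
of~\eqref{generator}.
\end{proof}

\begin{rem}
Let $\Al$ be injective, let $j$ be the trivial flow with $\noise=\{0\}$,
and suppose that $\tau_Q$ is completely bounded. Then
\[
\cbnorm{Q_{t/n}^{\ot n}-\id}\les n\cbnorm{Q_{t/n}-\id}\les t\cbnorm{\tau_Q},
\]
so (ii) holds, and (iii) becomes Lindblad's formula
$\tau_Q(a)=k^*a+ak+\Psi(a)$. In general, $\Psi$ accounts for jumps
driven by noise that the given flow does not carry.
\end{rem}

The first example below shows that tensor powers cannot be dispensed
with. The second shows that $\Psi$ cannot always be chosen normal.

\begin{example}
Let $\Al=B(L^2(\mathbb{R}/\mathbb{Z}))$ and let $P$ be the automorphism
group implemented by translations, so that $(\Al,P,1)$ is a dilation.
For a continuous real function $g$ on the circle, multiplication by
$e^{i(g(\cdot+t)-g)}$ defines a unitary multiplier $y$. Put
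$Q_t=y_t^*P_t(\cdot)y_t$. Then
\[
\cbnorm{P_t-Q_t}\les2\norm{g(\cdot+t)-g}_\infty .
\]
The operators $x$ with $S^x_t\les Q_t$ are the multiples $zy_t$ with
$|z|\les1$. The function $g(\cdot+t)-g$ vanishes somewhere, so
$\norm{y_t-1}\les2\norm{zy_t-1}$ for every $z$. By Lemma~\ref{realise}
and Theorem~\ref{character}, $Q$ is a Feynman--Kac perturbation of $P$
if and only if $g$ is Lipschitz. Thus alternative (b) of
Theorem~\ref{main} may hold even when $\cbnorm{P_t-Q_t}=O(t\log(1/t))$.
\end{example}

\begin{example}
Let $\Al=L^\infty(\mathbb{R})$ and $P_t(a)=a(\cdot+t)$, regarded as a
flow with $\noise=\{0\}$. Resetting to the origin at unit rate gives the
Markov semigroup
\[
Q_t(a)=e^{-t}P_t(a)+\Bigl(\int_0^te^{-s}a(s)\,ds\Bigr)1 .
\]
It dominates $(e^{-t}P_t)_{t\ges0}$, so $\kappa(P,Q)\les\frac12$. For
bounded Lipschitz $a$ we have $\tau_Q(a)=a'+a(0)1-a$. Any $\Psi$ as in
Theorem~\ref{flow main} therefore satisfies
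\[
\Psi(a)=a(0)1-(1+2\re k)a
\]
for such $a$, and no normal map does this.
\end{example}

\begin{rem}
Injectivity is used only in Lemma~\ref{cb}, to pass from the cb norm to
fidelity. We do not know whether the cb-norm criterion in
Theorem~\ref{main} remains valid without it.
\end{rem}

\begin{thebibliography}{KGAD}

\bibitem[Acc]{Acc} L.~Accardi, On the quantum Feynman--Kac formula,
\emph{Rend. Sem. Mat. Fis. Milano} \textbf{48} (1978), 135--180.

\bibitem[Ar1]{Arv69} W.~Arveson, Subalgebras of $C^*$-algebras,
\emph{Acta Math.} \textbf{123} (1969), 141--224.

\bibitem[Ar2]{Arv} W.~Arveson, \emph{Noncommutative Dynamics and
$E$-Semigroups}, Springer, New York, 2003.

\bibitem[BaP]{BP} C.~Bahn and Y.\,M.~Park, Feynman--Kac representation
and Markov property of semigroups generated by noncommutative elliptic
operators, \emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.}
\textbf{6} (2003), 103--121.

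\bibitem[BBLS]{BBLS} S.\,D.~Barreto, B.\,V.\,R.~Bhat, V.~Liebscher and
M.~Skeide, Type~I product systems of Hilbert modules, \emph{J. Funct.
Anal.} \textbf{212} (2004), 121--181.

\bibitem[BLS1]{BLS} A.\,C.\,R.~Belton, J.\,M.~Lindsay and
A.\,G.~Skalski, Quantum Feynman--Kac perturbations, \emph{J. London
Math. Soc.} (2) \textbf{89} (2014), 275--300.

\bibitem[BLS2]{BLS2} A.\,C.\,R.~Belton, J.\,M.~Lindsay and
A.\,G.~Skalski, A vacuum-adapted approach to quantum Feynman--Kac
formulae, \emph{Commun. Stoch. Anal.} \textbf{6} (2012), 95--109.

\bibitem[Bha]{Bha} B.\,V.\,R.~Bhat, An index theory for quantum
dynamical semigroups, \emph{Trans. Amer. Math. Soc.} \textbf{348}
(1996), 561--583.

\bibitem[BhS]{BhS} B.\,V.\,R.~Bhat and M.~Skeide, Tensor product systems
of Hilbert modules and dilations of completely positive semigroups,
\emph{Infin. Dimens. Anal. Quantum Probab. Relat. Top.} \textbf{3}
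(2000), 519--575.

\bibitem[BSu]{BSu} B.\,V.\,R.~Bhat and K.~Sumesh, Bures distance for
completely positive maps, \emph{Infin. Dimens. Anal. Quantum Probab.
Relat. Top.} \textbf{16} (2013), 1350031.

\bibitem[BrR]{BR} O.~Bratteli and D.\,W.~Robinson, \emph{Operator
Algebras and Quantum Statistical Mechanics~1}, second edition, Springer,
New York, 1987.

\bibitem[HKK]{HKK} J.~Hellmich, C.~K\"ostler and B.~K\"ummerer,
Noncommutative continuous Bernoulli shifts, preprint, 2004.

\bibitem[Kak]{Kak} S.~Kakutani, On equivalence of infinite product
measures, \emph{Ann. of Math.} (2) \textbf{49} (1948), 214--224.

\bibitem[K\"os]{Kos} C.~K\"ostler, Survey on a quantum stochastic
extension of Stone's theorem, arXiv:2005.13998.

\bibitem[KSW]{KSW} D.~Kretschmann, D.~Schlingemann and R.\,F.~Werner, A
continuity theorem for Stinespring's dilation, \emph{J. Funct. Anal.}
\textbf{255} (2008), 1889--1904.

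\bibitem[Kun]{Kun} H.~Kunita, Absolute continuity of Markov processes
and generators, \emph{Nagoya Math. J.} \textbf{36} (1969), 1--26.

\bibitem[KGAD]{KGAD} S.~Kurdzia{\l}ek, W.~G\'orecki, F.~Albarelli and
R.~Demkowicz-Dobrza\'nski, Using adaptiveness and causal superpositions
against noise in quantum metrology, \emph{Phys. Rev. Lett.}
\textbf{131} (2023), 090801.

\bibitem[L\^e]{Le} K.~L\^e, A stochastic sewing lemma and applications,
\emph{Electron. J. Probab.} \textbf{25} (2020), paper no.~38.

\bibitem[LSk]{LSk} V.~Liebscher and M.~Skeide, Constructing units in
product systems, \emph{Proc. Amer. Math. Soc.} \textbf{136} (2008),
989--997.

\bibitem[Lin]{Lin} G.~Lindblad, On the generators of quantum dynamical
semigroups, \emph{Comm. Math. Phys.} \textbf{48} (1976), 119--130.

\bibitem[LiS]{LiS} J.\,M.~Lindsay and K.\,B.~Sinha, Feynman--Kac
representation of some noncommutative elliptic operators, \emph{J.
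Funct. Anal.} \textbf{147} (1997), 400--419.

\bibitem[MuS]{MuS} P.\,S.~Muhly and B.~Solel, Quantum Markov processes
(correspondences and dilations), \emph{Internat. J. Math.} \textbf{13}
(2002), 863--906.

\bibitem[Ske]{Ske} M.~Skeide, Spatial Markov semigroups admit
Hudson--Parthasarathy dilations, \emph{SIGMA} \textbf{18} (2022), 071.

\bibitem[YuF]{YuF} H.~Yuan and C.-H.\,F.~Fung, Fidelity and Fisher
information on quantum channels, \emph{New J. Phys.} \textbf{19} (2017),
113039.

\bibitem[ZhJ]{ZhJ} S.~Zhou and L.~Jiang, Asymptotic theory of quantum
channel estimation, \emph{PRX Quantum} \textbf{2} (2021), 010343.

\end{thebibliography}

\end{document}
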